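# Stemless tree augmentation via lift-and-project: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheriyan and Gao proved that a Lasserre relaxation of the stemless Tree Augmentation Problem has integrality ratio at most $\frac32+\epsilon$, and that a polynomial-time algorithm attains this bound. We give a short proof of their theorem. It needs no classification of deficient trees, no auxiliary matching and no decomposition theorem for the Lasserre system. It also gives a slightly better bound, namely $\frac32+\frac1{4t+6}$ at every level $t\ge2$, and it applies to the weaker semidefinite hierarchy of Lovász and Schrijver.

## 1. Introduction

An instance of the unweighted *Tree Augmentation Problem* (TAP) consists of a tree $T$ and a set $E$ of extra edges on its nodes, called *links*. The task is to make $T$ 2-edge-connected by adding as few links as possible.

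Frederickson and JáJá [8] gave a 2-approximation. Nagamochi [16] was the first to beat 2. His approach led to the ratio 1.8 of Even, Feldman, Kortsarz and Nutov [6] and to the ratio 1.5 of Kortsarz and Nutov [11]. Cheriyan and Gao obtained $\frac32+\epsilon$ relative to a Lasserre relaxation, first for stemless instances [3] and then for all instances [4].

Other relaxations are analyzed in [7, 12, 17] and, for weighted TAP, in [5]. The ratio 1.393 is achieved in [1], and a recent preprint [10] announces $\frac43$ relative to the integer optimum. These results do not address the relaxation of [3], which is our subject.

**Our results and techniques.** We reprove the main theorem of [3] (Theorem 6.1 there, and also here). The LP and the potential function are taken from [3]. The general plan comes from [16, 6]: find a maximum matching of the leaves, contract the tree piece by piece, and leave one unit of credit on each contracted piece.

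The obstacle to this plan is a subtree that lacks the credit to be contracted. The proof in [3] determines the shape of these "deficient trees", using an auxiliary bipartite graph and the decomposition theorem of Karlin, Mathieu and Nguyen [9]. It then locates all maximal deficient trees, builds a second matching by exchanging a link in each, and shows that the second matching yields a subtree that is not deficient. The proofs in [12, 17] take a similar route.

We avoid these steps in two ways.

- The exchange, an idea of [6], becomes part of the rule that selects the next subtree. The rule only asks whether two links cover a certain set of tree-edges. When they do not, one inequality (Lemma 4.4) supplies the missing credit. No shape has to be identified.
- All that we need from the Lasserre system follows from conditioning on one link at a time, together with the Cauchy–Schwarz inequality.

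We also contract the matching at the outset, which leaves a single kind of greedy step. This viewpoint is not new: see the definition of semi-closed trees in [10], and the completion of matchings in leaf-to-leaf instances in [15, 2].

Sections 2 and 3 fix the notation and the LP. Section 4 derives the properties of the relaxation, and Section 5 bounds the potential function. Section 6 states the theorem and the algorithm, and Section 7 contains the analysis.

## 2. Preliminaries and notation

**Links and covers.** The tree $T$ has node set $V$, with $|V|\ge2$. Its edges are *tree-edges*. A link $e$ has two distinct ends, and it *covers* the tree-edges of the path $P_e$ of $T$ between them. A set of links is a *cover* if it covers every tree-edge. The feasible solutions of TAP are exactly the covers, and we assume that $E$ is one. As in [3], we assume that $E$ is *shadow-closed*: every subpath of a path $P_e$ with at least one edge is again the path of a link.

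We write $\delta(v)$ for the set of links with an end at the node $v$, $\delta(\hat e)$ for the set of links covering the tree-edge $\hat e$, and $E(W)$ for the set of links with both ends in $W$. For $x\in\mathbb R^E$ and $J\subseteq E$, let $x(J)=\sum_{e\in J}x_e$.

**Leaves and stems.** Root $T$ at any node. A *leaf* of a rooted tree is a non-root node without children. Let $L$ be the set of leaves of $T$, and let $R=V-L$.

Suppose that both ends of a link $e$ have degree 1 in $T$, one inner node of $P_e$ has degree 3, and all other inner nodes have degree 2. Then the node of degree 3 is a *stem*. An instance without stems is *stemless*.

**Matchings.** We use two classical facts [18, Chapter 24]. A maximum matching $M$ of a graph $H$ can be found in polynomial time. By the Tutte–Berge formula, there is a node set $S$ with
$$|M|=|S|+\sum_C\lfloor |C|/2\rfloor, \tag{1}$$
where $C$ ranges over the node sets of the components of $H-S$.

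## 3. The initial LP

Two distinct links *overlap* if their paths share a tree-edge and one of the links has an end on the path of the other. In particular, any two links at the same leaf overlap. The LP of [3] is

$$(LP_0)\qquad
\begin{aligned}
\text{minimize}\quad & x(E)\\
\text{subject to}\quad & x(\delta(\hat e))\ge1 &&\text{for every tree-edge }\hat e,\\
& x_e+x_f\le1 &&\text{whenever } e \text{ and } f \text{ overlap},\\
& 0\le x\le1 .
\end{aligned}$$

Its integral solutions are covers. The following converse, also from [3], shows that its integer optimum is the optimum of TAP.

**Proposition 3.1.** *For every cover $F$, there is a cover of size at most $|F|$ in which no two links overlap.*

*Proof.* Among the covers of size at most $|F|$, take one of least total path length. Suppose that its links $e$ and $f$ overlap, with an end of $e$ on $P_f$. Then $P_e\cap P_f$ is an initial segment of $P_e$ with at least one edge. Replace $e$ by a link on the rest of $P_e$, or delete $e$ if nothing remains. The result is a shorter cover, a contradiction. □

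## 4. Lasserre tightening and its properties

For an integer $t\ge0$, the level-$t$ Lasserre tightening [13] of $(LP_0)$ is the following set $\mathrm{Las}_t\subseteq\mathbb R^E$. A point $y$ belongs to it if there are numbers $z_I$ ($I\subseteq E$), with $z_\emptyset=1$ and $z_{\{e\}}=y_e$, such that the matrices
$$\big(z_{I\cup J}\big)_{|I|,|J|\le t+1}
\qquad\text{and}\qquad
\Big(\sum_f a_f\,z_{I\cup J\cup\{f\}}-\beta\, z_{I\cup J}\Big)_{|I|,|J|\le t}$$
are positive semidefinite. There is one matrix of the second kind for each constraint $a^{\mathsf T}x\ge\beta$ of $(LP_0)$. The entries with $I=J=\emptyset$ show that $y$ is feasible for $(LP_0)$.

The first lemma is standard, and it is our only use of this definition.

**Lemma 4.1.** *Let $t\ge1$ and $y\in\mathrm{Las}_t$. There are vectors $u_0$ and $u_e$ ($e\in E$), and a point $y^e\in\mathrm{Las}_{t-1}$ for each $e$ with $y_e>0$, such that*
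$$\|u_0\|=1,\qquad \langle u_0,u_e\rangle=\|u_e\|^2=y_e,\qquad \langle u_e,u_f\rangle=y_e\,y^e_f .$$
*Moreover, $y^e_e=1$, and $y^e_f=0$ for every link $f$ that overlaps $e$.*

*Proof.* Take vectors with Gram matrix $(z_{I\cup J})_{|I|,|J|\le1}$. For $y_e>0$, put $z'_I=z_{I\cup\{e\}}/y_e$ and $y^e_f=z'_{\{f\}}$. Each level-$(t-1)$ matrix of $z'$ arises from the corresponding level-$t$ matrix of $z$ by selecting the rows and columns $I\cup\{e\}$, possibly with repetition, and dividing by $y_e$. So it is positive semidefinite, and $y^e\in\mathrm{Las}_{t-1}$. Finally $y^e_e=1$, and the overlap constraints give the last assertion. □

Links with $y_e=0$ have $u_e=0$, and we omit them from sums that involve $y^e$. For $J\subseteq E$, the vector $u_J=\sum_{e\in J}u_e$ satisfies
$$\langle u_0,u_J\rangle=y(J),\qquad \|u_J\|^2=\sum_{e\in J}y_e\,y^e(J). \tag{2}$$
The next lemma is the stable set bound of Lovász and Schrijver [14].

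**Lemma 4.2.** *Let $y\in\mathrm{Las}_t$ and $0\le k\le t$. If $J\subseteq E$ does not contain $k+1$ pairwise non-overlapping links, then $y(J)\le k$.*

*Proof.* We use induction on $k$. If $k=0$, then $J$ is empty. Let $k\ge1$ and $e\in J$ with $y_e>0$. Let $J'$ consist of the links of $J-e$ that do not overlap $e$. Then $J'$ does not contain $k$ pairwise non-overlapping links, so $y^e(J)=1+y^e(J')\le k$. By (2) and Cauchy–Schwarz, $y(J)^2\le\|u_J\|^2\le k\,y(J)$. □

**Lemma 4.3.** *Let $t\ge1$, $y\in\mathrm{Las}_t$ and $b\in L$. Then $y(\delta(b))=1$ and $y=\sum_{e\in\delta(b)}y_e\,y^e$.*

*Proof.* Let $J=\delta(b)$. The covering constraint at $b$ gives $y(J)\ge1$, and Lemma 4.2 gives $y(J)\le1$. Also $y^e(J)=1$ for $e\in J$. By (2), $u_J$ is a unit vector with $\langle u_0,u_J\rangle=1$, so $u_J=u_0$. Now take the inner product of both sides with each $u_f$. □

**Lemma 4.4.** *Let $t\ge2$ and $y\in\mathrm{Las}_t$. Let $b,b'\in L$, and let $D$ be a set of tree-edges that cannot be covered by two or fewer links. Let $K$ be the set of links that cover some edge of $D$ and have no end in $\{b,b'\}$. Then $y(K)\ge1$.*

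*Proof.* Apply Lemma 4.3 to $y$ and $b$, and then to each $y^e$ and $b'$. This writes $y$ as a convex combination of feasible solutions $x$ of $(LP_0)$, each with $x_e=x_f=1$ for some $e\in\delta(b)$ and $f\in\delta(b')$. (The value 1 at $e$ survives the second application because all coordinates are at most 1.)

By the overlap constraints, such an $x$ vanishes on all other links at $b$ or $b'$. Some $\hat e\in D$ is covered by neither $e$ nor $f$, so $x(K)\ge x(\delta(\hat e))\ge1$. Average over $x$. □

## 5. Potential function for stemless TAP

From now on, fix $t\ge2$, a point $y\in\mathrm{Las}_t$, and a maximum matching $M$ of the graph $(L,E(L))$. The *credit* of a node $v$ is
$$c(v)=\begin{cases}1&\text{if } v \text{ is a leaf not matched by } M,\\ \frac34&\text{if } v \text{ is a leaf matched by } M,\\ \frac12\,y(\delta(v))&\text{if } v\in R.\end{cases}$$
The total credit $c(V)$ is the potential function of [3].

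**Lemma 5.1.** $c(V)\le\big(\frac32+\frac1{4t+6}\big)\,y(E)$.

*Proof.* Let $C\subseteq L$ and $k=\lfloor|C|/2\rfloor$. Pairwise non-overlapping links in $E(C)$ form a matching. So if $k\le t$, then $y(E(C))\le k$ by Lemma 4.2. If $k>t$, then Lemma 4.3 gives $y(E(C))\le |C|/2\le k+\frac12\le\frac{2t+3}{2t+2}\,k$.

Take $S$ as in (1) for the graph $(L,E(L))$. Then
$$y(E(L))\le|S|+\sum_C y(E(C))\le\tfrac{2t+3}{2t+2}\,|M| ,$$
and hence $y(E(L))-|M|\le y(E(L))/(2t+3)$. By Lemma 4.3,
$$c(V)=\sum_{b\in L}y(\delta(b))+\tfrac12\sum_{v\in R}y(\delta(v))-\tfrac12|M| .$$
A link $e$ contributes $2y_e$ to these sums if $e\in E(L)$, and at most $\frac32y_e$ otherwise. Thus $c(V)\le\frac32y(E)+\frac12\big(y(E(L))-|M|\big)$, and the lemma follows. □

## 6. Algorithm

**Theorem 6.1.** *There is a polynomial-time algorithm that, given an instance of stemless TAP, finds a cover $F$ with*
$$|F|\le\Big(\frac32+\frac1{4t+6}\Big)\,y(E)\qquad\text{for all } t\ge2 \text{ and all } y\in\mathrm{Las}_t .$$
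*In particular, if $\epsilon>0$ and $t\ge\max\{3,\frac1{2\epsilon}+1\}$, then $|F|\le(\frac32+\epsilon)\,y(E)$ for an optimal $y\in\mathrm{Las}_t$, and the integrality ratio of $\mathrm{Las}_t$ is at most $\frac32+\epsilon$.*

The algorithm uses $M$, but neither $y$ nor $t$.

### 6.1. Blocks

We maintain a partition of $V$ into *blocks*, each of which is connected in $T$. Each block $X$ carries a set $F_X$ of links that covers the tree-edges inside $X$. Contracting the blocks gives a rooted tree $T'$. For a block $Z$, let $T'_Z$ be the subtree of $T'$ formed by $Z$ and its descendants. If $Z$ is not the root of $T'$, let $\hat e_Z$ be the tree-edge joining $Z$ to its parent.

The initial blocks are the components of the forest on $V$ formed by the paths $P_e$, $e\in M$. For such a block $X$, the set $F_X$ consists of the links of $M$ inside $X$. An initial block with exactly one link of $M$ is a *pair*. A block is *thin* if it is a pair or a single node of $R$. Blocks created later by merging are never thin.

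**Lemma 6.2.** *No thin block is a leaf of $T'$.*

*Proof.* A leaf of $T'$ consists of a non-root node $s$ of $T$ and all its descendants. A single node of $R$ does not have this form. If a pair had this form, then $s$ would have degree 3 in $T$, and the other inner nodes of the pair's path would have degree 2. So $s$ would be a stem. □

### 6.2. Reaching a block

Let $Z$ be a block other than the root. Let $I_Z\subseteq V$ be the union of the non-leaf blocks of $T'_Z$, and let $D_Z$ be the set of tree-edges with at least one end in $I_Z$. If $Z$ is not a leaf, then $D_Z$ consists of $\hat e_Z$, the edges of $T'_Z$, and the tree-edges inside the non-leaf blocks of $T'_Z$.

A leaf $A$ of $T'_Z$ *reaches* $Z$ if

1. some link with an end in $A$ covers $\hat e_Z$, or
2. $A$ is the only leaf of $T'_Z$, some block of $T'_Z$ is a pair, and $D_Z$ can be covered by two or fewer links.

In either case, **the path of $T'$ from $A$ to the parent of $Z$ can be covered at a net cost of at most one link.** In case 1 we add the link. In case 2 we add the links that cover $D_Z$ and discard the matching link of one pair in $T'_Z$. The inside of that pair stays covered, since it belongs to $D_Z$.

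Every leaf of $T'$ reaches itself, by condition 1. By convention, no leaf reaches the root.

### 6.3. Algorithm in summary

Start with the initial blocks. While there is more than one block, apply the first of the following steps that is possible.

> **Step A.** If a link $e$ joins two distinct leaves of $T'$, merge the blocks on the path of $T'$ between them. The new block carries their links together with $e$.
>
> **Step B.** Let $Z$ be a deepest block that is reached by no leaf. For each leaf $A$ of $T'_Z$, take the highest block $X_A$ of $T'_Z$ that $A$ reaches, and cover the path from $A$ to the parent of $X_A$ as in Section 6.2. Merge all blocks of $T'_Z$. The new block carries their links, with these additions and removals.

When only the block $V$ remains, return $F=F_V$.

**Lemma 6.3.** *In Step B, the links carried by the new block cover the tree-edges inside it. Their number exceeds the total number carried by the merged blocks by at most the number of leaves of $T'_Z$. The algorithm returns a cover in polynomial time.*

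*Proof.* By the choice of $Z$, each block $X\ne Z$ of $T'_Z$ is reached by some leaf $A$. Then $X$ lies on the path from $A$ to $X_A$, so $\hat e_X$ gets covered. The insides of the old blocks remain covered. A pair whose link is discarded for $A$ lies in a subtree whose only leaf is $A$, so different leaves discard different links. Hence the net cost is at most one per leaf.

Step A also keeps the inside of every block covered. Since $Z$ is not a leaf, each step merges at least two blocks, and there are fewer than $|V|$ steps. Condition 2 can be tested by trying all choices of two links. □

## 7. Analysis of the algorithm

The *surplus* of a block $X$ is $\sigma(X)=c(X)-|F_X|$. A single node of $R$ has surplus equal to its credit. An initial block $X$ with $j\ge1$ links of $M$ contains exactly $2j$ leaves of $T$, so
$$\sigma(X)=\tfrac j2+\tfrac12\sum_{v\in X\cap R}y(\delta(v)). \tag{3}$$

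**Lemma 7.1.** *Suppose that no link joins two distinct leaves of $T'$. Let $Z$ be a non-root block that is reached by no leaf, and suppose that all non-leaf blocks of $T'_Z$ are thin. Then their surpluses sum to at least 1.*

*Proof.* Write $I=I_Z$ and $D=D_Z$, and recall that $Z$ is not a leaf. We first show:

$(*)$ *Every link $e$ that covers an edge of $D$ has an end in $I$.*

Otherwise each end of $e$ lies in a leaf of $T'_Z$ or outside $T'_Z$. If both ends are outside, or both are in the same leaf, then $P_e$ avoids $I$ and has no edge in $D$. The ends are not in two distinct leaves, by hypothesis. If one end is in a leaf and the other is outside, then that leaf reaches $Z$. Each case is a contradiction, which proves $(*)$.

Let $p$ be the number of pairs in $T'_Z$, and put $\rho=\sum_{v\in I\cap R}y(\delta(v))$. By (3), the surpluses sum to $(p+\rho)/2$. So we are done if $p\ge2$.

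Suppose that $p=0$, so that $I\subseteq R$. Take a leaf $A$ of $T'_Z$. Since $A$ does not reach $Z$, the sets $\delta(\hat e_A)$ and $\delta(\hat e_Z)$ are disjoint. Each has $y$-value at least 1, and by $(*)$ all their links have an end in $I$. Hence $\rho\ge2$.

Suppose that $p=1$, and let $b,b'$ be the ends of the matching link of the pair. Then $I-R=\{b,b'\}$. We claim that $D$ cannot be covered by two or fewer links. The edges of $D$ form a tree. Its pendant edges include the edges at $b$ and $b'$, the edge $\hat e_Z$, and $\hat e_A$ for every leaf $A$ of $T'_Z$. One link covers at most two pendant edges. So if two links covered $D$, then $T'_Z$ would have only one leaf, and this leaf would reach $Z$ by condition 2. This proves the claim.

Lemma 4.4 now gives $y(K)\ge1$, where $K$ is the set of links that cover an edge of $D$ and have no end in $\{b,b'\}$. By $(*)$, every link of $K$ has an end in $I\cap R$. Hence $\rho\ge1$. □

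**Lemma 7.2.** *Throughout the algorithm, every block has nonnegative surplus, and every block that is neither thin nor equal to $V$ has surplus at least 1.*

*Proof.* Initially all surpluses are nonnegative. A non-thin initial block is either an unmatched leaf of $T$, with surplus 1, or has $j\ge2$ in (3). So the statement holds at the start.

Assume that it holds before a step. By Lemma 6.2, every leaf of $T'$ has surplus at least 1. Step A merges two leaves, along with other blocks, and adds one link. The new block therefore has surplus at least $1+1-1$.

In Step B, the leaves of $T'_Z$ pay for the additional links, by Lemma 6.3. So the surplus of the new block is at least the total surplus of the non-leaf blocks of $T'_Z$. This total is nonnegative, which suffices if $Z$ is the root, because the new block is then $V$. Otherwise the total is at least 1: either one of these blocks is not thin, or Lemma 7.1 applies. □

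*Proof of Theorem 6.1.* By Lemma 6.3, the algorithm finds a cover $F$ in polynomial time. Lemma 7.2 gives $\sigma(V)\ge0$ at termination. Hence, by Lemma 5.1,
$$|F|\le c(V)\le\Big(\frac32+\frac1{4t+6}\Big)\,y(E).$$
By Proposition 3.1, $(LP_0)$ has an integral solution of value at most $|F|$, so the same factor bounds the integrality ratio. Finally, $t\ge\frac1{2\epsilon}+1$ implies $\frac1{4t+6}<\epsilon$. □

## 8. Conclusions

The relaxation entered the proof only through feasibility for $(LP_0)$ and Lemma 4.1. Both hold, by definition, for the iterates of the semidefinite operator $N_+$ of Lovász and Schrijver [14]. Thus Theorem 6.1 remains true with $N_+^t(LP_0)$ in place of $\mathrm{Las}_t$.

The absence of stems was used only in Lemma 6.2. When stems are present, a pair can be a leaf of $T'$ with surplus less than 1. We do not treat that case, which is the subject of [4].
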